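\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lp}{\mathfrak{p}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\lz}{\mathfrak{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gahr}{{}_G\mathcal{A}_H^r}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
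\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}
\title[Hyperk\"ahler metrics on fission varieties]
{Hitchin's equations across the halo:\\ Hyperk\"ahler metrics on fission varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this article is to construct hyperk\"ahler metrics on moduli spaces of local systems whose structure group changes from one part of a surface to another.

When the group is constant such metrics come from Hitchin's equations. This is so for compact curves \cite{Hit}, for punctured curves \cite{Sim,Nak} and for curves with irregular singularities \cite{BB}. In \cite{B09} Boalch found a much larger class of complex symplectic manifolds. An irregular singularity breaks the group $G$ to a Levi subgroup $H$, and each factor of $H$ may then be glued to a different surface, or to a factor coming from another singularity. He conjectured that all the resulting spaces are hyperk\"ahler (\cite{B09} \S5). Once higher order poles are allowed \cite{B14}, these \emph{fission varieties} include the multiplicative quiver varieties of Crawley-Boevey and Shaw \cite{CBS}, for which the question is raised again in the introduction of \cite{B15}. The difficulty is that after such a gluing there is no longer a meromorphic connection on a curve to which nonabelian Hodge theory could be applied.

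Outside the wild character varieties, the results we know of concern abelian gluing. The prototype is the Ooguri--Vafa metric \cite{OV}. It has hypertoric generalisations (see Dancso--McBreen--Shende \cite{DMS} and Fredrickson--Zimet \cite{FZ}), and Tulli \cite{Tul} and Nackan \cite{Nac} have related it to framed wild harmonic bundles of rank two. The Ooguri--Vafa metric is incomplete. It covers only a bounded part of its Betti space, and that part exhausts the space as a parameter tends to infinity.

We will show that the same happens for nonabelian gluing:

\medskip
\emph{Every relatively compact open subset of the stable locus of a fission variety has a hyperk\"ahler metric, with the given complex structure and complex symplectic form.}
\medskip

\noindent
The precise statement is Theorem \ref{thm: main}. The reductive groups, the surfaces, the pole orders and the pattern of gluing are arbitrary. If some boundary monodromies are fixed, their conjugacy classes may be arbitrary in general linear groups, and must be semisimple in other groups.

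Thus the conjecture holds on bounded domains. We do not obtain one metric on the whole variety, and we make no claim of completeness. Some such restriction is necessary if the natural symmetries are to be kept. Our metrics are invariant under the compact torus that rotates the gluings, and on one of the examples of \cite{B09} there is no globally defined invariant metric, even an incomplete one (Proposition \ref{prop: sharp}). Whether global metrics without this symmetry always exist is left open.

\section{Strategy}

A harmonic metric on a flat bundle $(E,D)$ yields a family of flat connections depending on a twistor parameter. We choose the parameter $w$ so that $D$ sits at $w=0$ and the Higgs bundles sit at $w=\pm i$. The Atiyah--Bott form of the family, suitably scaled, is a quadratic polynomial in $w$, and its coefficients give the three K\"ahler forms. We want a boundary condition at the halos under which this remains true.

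First each irregular halo is replaced by several tame ones. Along a tame halo the local system has a flat reduction to a parabolic subgroup $P$, and its Levi quotient continues on the other side. A long cylinder, of length $2L$, is inserted around each halo. On the $G$ half of the cylinder the Higgs field is made to approach a central element $A$ of $\h=\mathrm{Lie}(H)$, which forces the components in $\g/\h$ to decay exponentially.

Discarding those components at the halo would give a structure that is only approximately hyperk\"ahler. The main new point is an exact condition (Lemma \ref{lem: halo}). For $|w|=1$ the connection along the halo has a canonical reduction to $H$. We require the induced reduction to $P$ to extend holomorphically to the disc $|w|<1$. By reality the reduction to the opposite parabolic extends to $|w|>1$. The two extensions contribute the same boundary term to the symplectic form, so that form is again a quadratic polynomial (Section \ref{sn: twistor}).

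The appendix solves this boundary value problem and proves positivity. Energy minimisation gives approximate solutions with error $O(e^{-cL})$, and stability bounds the inverse of the linearisation by $O(e^{C\sqrt L})$.

\begin{rmk}
The use of Riemann--Hilbert problems in the twistor parameter is in the spirit of Gaiotto--Moore--Neitzke \cite{GMN}, and implicit function theorems in loop algebras were used to find twistor lines by Heller--Heller--Traizet \cite{HHT}. The tame halos are those of \cite{B11}, and are examples of the domain walls of Li-Bland--\v{S}evera \cite{LBS}. Lemma \ref{lem: unfold} is a variant of the unfolding of Hiroe--Yamakawa \cite{HY}.
\end{rmk}

\section{The fission varieties}

Structure groups will be connected complex reductive groups. Each comes with a maximal compact subgroup, hence an adjoint $X\mapsto X^*$, and with an invariant symmetric form such that $|X|^2=(X,X^*)$ is positive definite. Identifications between groups respect these data.

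Let $P=HU$ and $P^\circ=HU^\circ$ be opposite parabolic subgroups of $G$, with $H=H^*$. Following \v{S}evera \cite{Sev}, pairs consisting of a map to $G$ and a two-form are multiplied by the fusion rule of \cite{AMM}:
$$(g,\omega)(g',\omega')=\bigl(gg',\ \omega+\omega'-\tfrac12(g^{-1}dg,\,dg'g'^{-1})\bigr).$$
This is a group law in which the two-forms are central. Write $[g]=(g,0)$. For $r\ge1$ the fission space $\gahr$ has coordinates
$$C\in G,\qquad a_0\in P,\qquad a_1,\ldots,a_{r-1}\in U,\qquad b_1,\ldots,b_r\in U^\circ.$$
It is a quasi-Hamiltonian $G\times H$-space (\cite{B09} Theorem 3.1, \cite{B14} Theorem 3.1). An element $(g,k)$ sends $C$ to $kCg^{-1}$ and conjugates the other coordinates by $k$. The moment map for $H$ is the inverse of the Levi part of $a_0$. The moment map for $G$ and the two-form are given by
\begin{equation}\label{eq: word}
(\mu_G,\omega)=[C]^{-1}[a_0][b_1][a_1]\cdots[a_{r-1}][b_r][C].
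\end{equation}
For $r=1$, setting $a_0=u_-^{-1}hu_+\cdot u_+^{-1}$ and $b_1=u_+$ gives the formulae of \cite{B09}.

Now take finitely many fission spaces, finitely many conjugacy classes, and finitely many compact connected oriented surfaces $\Sigma_s$ with nonempty boundary and with groups $G_s$. For each fission space choose a decomposition $H=\prod H_i$. Match the boundary circles bijectively with the following objects, so that the groups agree: the conjugacy classes, the groups $G$ of the fission spaces, and the factors $H_i$. (To glue two such objects to each other, put an annulus between them.)

Let $\Pi_s$ be the fundamental groupoid of $\Sigma_s$ with a basepoint on each boundary circle, and let $\Delta$ be the product of the groups of all the circles. Form the product of the spaces $\Hom(\Pi_s,G_s)$, the fission spaces and the classes. Fusing matched factors makes this a quasi-Hamiltonian $\Delta$-space, with moment map $\mu$ say. The \emph{fission variety} is the reduction
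$$M=\mu^{-1}(1)/\Delta.$$
A point is \emph{stable} if its orbit is closed and the Lie algebra $\lz$ of its stabiliser is central in $\mathrm{Lie}(\Delta)$. (If a class is not closed, the orbit should remain closed when the class is replaced by its closure.) Then $\lz$ does not depend on the point: it consists of central elements of the $\g_s$ that agree across the fission spaces. The group $Z=\exp\lz$ acts trivially, and the stable orbits form a complex symplectic orbifold $(M^s,J,\Omega)$.

Finally let $\IT$ be the maximal compact torus in the product of the centres of the groups $H$. It acts on $M$, by acting on the fission spaces only.

\begin{thm}\label{thm: main}
Suppose that each conjugacy class is either semisimple or lies in a general linear group. Then every relatively compact open subset $\cU\subset M^s$ has a hyperk\"ahler metric for which $J$ is one of the complex structures and $\Omega$ is the corresponding complex symplectic form. If $\IT$ preserves $\cU$, the metric may be chosen $\IT$-invariant.
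\end{thm}

\begin{proof}
By Remark \ref{rmk: legs} the classes may be assumed semisimple. The result then follows from Proposition \ref{prop: twistor} and Theorem \ref{thm: exist}.
\end{proof}

\begin{eg}
With $r=1$ these are the spaces attached to the gluing data of \cite{B09} \S5. They include the three surfaces with groups $\GL_{a+c},\GL_{a+b},\GL_{b+c}$ glued in a triangle, and the spaces obtained by gluing an orthogonal group to a symplectic group along a common Levi subgroup.
\end{eg}

\begin{eg}
Gluing a disc to the $G$ side of a fission space with $r=2$ and $G=\GL(V\oplus W)$ gives Van den Bergh's space $\mathcal B(V,W)$ (\cite{B14} \S4). Hence the affine multiplicative quiver variety of any quiver, with any dimension vector and parameters, is a fission variety with central conjugacy classes. The same holds for the coloured quivers of \cite{B15}. The stable locus consists of the simple representations, and is the whole variety for generic parameters.
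\end{eg}

\begin{rmk}\label{rmk: legs}
The closure of any class $\cC\subset\GL(V)$ is the reduction, at central values, of a chain of spaces $\mathcal B(V_{i-1},V_i)$ with $V_0=V$. Over $\cC$ the maps in the chain are injective and surjective, they form a principal bundle for $\prod_{i>0}\GL(V_i)$, and the reduction is $\cC$ as a quasi-Hamiltonian space (\cite{CBS}, \cite{B15} \S9). Replace $\cC$ by this chain. A point over a stable point is then stable. Indeed a one-parameter subgroup that has a limit projects into $Z$, so after multiplying by global scalars it lies in $\prod_{i>0}\GL(V_i)$. It then acts in a fibre of the principal bundle, so is trivial. Thus $M^s$ is open in the stable locus of a fission variety with semisimple classes. From now on all classes are semisimple.
\end{rmk}

\section{Halos}

\subsection{Tame halos}
A \emph{halo} consists of one boundary circle, the left side, with a parabolic $P=HU$ in its group $G$, and a set of boundary circles, the right side, whose groups have product $H$. All these circles are identified with $\IR/2\pi\mathbb Z$, with opposite boundary orientations on the two sides. A \emph{halo local system} is a flat bundle $(E,D)$ on each surface, with monodromy in prescribed classes around the circles not in halos, together with two data at each halo: a flat reduction $E_P$ on the left circle, and a flat isomorphism from $E_H=E_P/U$ to the product of the bundles on the right.

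Replace each fission space by a sphere with $r+2$ holes and group $G$. One hole is sewn to the circle that was matched with $G$. One is the left side of a halo with parabolic $P$, whose right side consists of the circles matched with the $H_i$. The other $r$ are left sides of halos with parabolic $P^\circ$, whose right sides bound new discs with group $H$.

A first order deformation of a halo local system is given by a $D$-closed one-form $\eta$, vanishing near the circles with fixed classes. Its restriction to the left side of a halo is $\lp$-valued, with $\h$-part equal to its restriction to the right side. The trivial deformations are the $D\xi$ with $\xi$ \emph{matched}, meaning that $\xi$ satisfies this same condition at the halos.

\begin{lem}\label{lem: unfold}
Points of $M^s$ correspond to an open set of halo local systems, with the same automorphisms and first order deformations. Up to a nonzero constant, which we suppress, $\Omega(\eta_1,\eta_2)=\int(\eta_1\wedge\eta_2)$.
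\end{lem}

\begin{proof}
The space attached to the sphere is a fusion of $r+1$ doubles. It has coordinates $(C_i,p_i)$, and its moment map and two-form at the first hole are $\prod_{i=0}^r[C_i]^{-1}[p_i][C_i]$. The halos impose $p_0\in P$ and $p_1,\ldots,p_r\in U^\circ$, and the choice of adapted frames is removed by dividing by $U\times(P^\circ)^r$. Consider the open set where $C_iC_0^{-1}\in P^\circ U$ for $i\ge1$, that is, where the last $r$ flags are opposite to the first. There each orbit is free and has exactly one point with $v_i:=C_iC_0^{-1}\in U$ and $v_r=1$. This slice is identified with $\gahr$ by
$$C_0=C,\qquad v_i=a_i\cdots a_{r-1},\qquad p_0=a_0v_1,\qquad p_i=b_i.$$
Since $\lu$ is orthogonal to $\lp$, we have $[pu]=[p][u]$ for $p\in P,u\in U$. So the product telescopes to \eqref{eq: word}, and the two-forms agree.

By \cite{AMM} \S\S8--9 the Atiyah--Bott form on a surface with boundary is the pull-back of the quasi-Hamiltonian form, plus a term
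$\pm\frac12\oint(\chi_\theta,\partial_\theta\chi_\theta)\,d\theta$
for each boundary circle. Here $\chi_\theta$ is the pull-back of the Maurer--Cartan form by the holonomy from $0$ to $\theta$. For a $\lp$-valued connection this term depends only on the Levi quotient, so the terms on the two sides of a halo cancel. The circles with fixed classes contribute nothing, because $\eta$ vanishes there.
\end{proof}

\subsection{Necks and metrics}
Call the compact surfaces the \emph{cores}, and fix Riemannian metrics on them that are products near the boundary. At each halo attach $[0,L]\times S^1$ to the left circle and $[L,2L]\times S^1$ to each right circle. These are the \emph{necks}, with coordinates $(t,\theta)$, and the halo now lies at $t=L$. To each circle with a fixed class attach an \emph{end} $[0,\infty)\times S^1$. Fix a model $D_\infty=d+\Lambda\,d\theta$ on the end, with $\Lambda$ in a $*$-stable Cartan subalgebra and with monodromy in the class.

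For each fission space choose a self-adjoint $A\in[\g,\g]$, central in $\h$, with $\ad A$ positive on $\lu$. Give its $P$-halo the weight $rA$, and each of its $P^\circ$-halos the weight $-A$. It will be important that these weights add up to zero. When discussing a single halo we write $P=HU$ for its parabolic and $A$ for its weight, so $\ad A>0$ on $\lu$ in all cases.

A \emph{metric} $h$ on $E$ is a reduction to the maximal compact subgroup. It splits $D=\nabla+\Phi$ into unitary and self-adjoint parts, and it is \emph{harmonic} if $\nabla^*\Phi=0$. For self-adjoint $s$, let $he^s$ be the metric whose unitary frames are obtained by the gauge transformation $e^s$. Put $\lambda=1+w^2$ and
\begin{equation}\label{eq: Dw}
D(w)=\lambda\nabla+(1-w^2)\Phi+2w*\!\Phi .
\end{equation}
If $h$ is harmonic then $D(w)/\lambda$ is flat for all $w\ne\pm i$.

On the left neck, in a unitary frame of $E_P$, write $D=d+B+N$ with $B$ valued in $\h$ and $N$ valued in $\lu$. Let $\Psi$ be the $\h$-part of $\Phi_t$. Since $*dt=d\theta$, the $\theta$ component of \eqref{eq: Dw} is
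\begin{equation}\label{eq: Dtheta}
D_\theta(w)=\lambda\partial_\theta+(B_\theta+N_\theta)+w(2\Psi+N_t+N_t^*)-w^2(B_\theta+N_\theta)^*.
\end{equation}

\subsection{The halo condition}
Write $L^2_\sigma$ for Sobolev spaces. Let $\cW_\sigma$ be the space of functions $\sum f_n(w)e^{in\theta}$ on $\{|w|=1\}\times S^1$ such that $\sum(1+n^2)^\sigma\|f_n\|^2<\infty$, where $\|f_n\|$ is the sum of the moduli of the Laurent coefficients of $f_n$. By the usual Sobolev multiplication, $\cW=\cW_{3/2}$ is a Banach algebra and $\cW_\sigma$ is a module over it for $|\sigma|\le3/2$. The space
$$\cW^1=\{f\in\cW : \lambda\partial_\theta f\in\cW\}$$
is also a Banach algebra. A subscript $+$ will indicate the functions that extend holomorphically to $|w|<1$. By telescoping, each Laurent coefficient of $f_n$ is bounded by $\|\lambda f_n\|$. So each Laurent coefficient of $f\in\cW^1$ lies in $L^2_{5/2}$, and it follows that the projection $\cW^1\to\cW^1_+$ is bounded.

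Loops $\gamma$ of class $\cW^1$ act on operators $\lambda\partial_\theta+\alpha$, with $\alpha\in\cW(\g)$, by conjugation. Call such an operator \emph{real} if $\alpha(w)=-w^2\alpha(-w)^*$, as is the case for \eqref{eq: Dtheta}. The corresponding involution of the loop group is $\gamma^\dagger(w)=(\gamma(-w)^*)^{-1}$.

\begin{lem}\label{lem: halo}
Let $B_0$ lie in a bounded subset of a $*$-stable Cartan subalgebra $\lt\subset\h$. On a uniform neighbourhood of $(B_0,A,0)$ in $L^2_{3/2}(S^1)$ there are real analytic functions
$$\cN\in L^2_{3/2}(\lu),\qquad g\in\exp\cW^1_+(\g),\qquad \Gamma\in\exp\cW^1(\g)$$
of $(B_\theta,\Psi,N_\theta)$ such that the following hold when $N_t=\cN$.

1) $g(0)$ is $H$-valued, $\Gamma g^{-1}$ is $U$-valued, and $\Gamma^\dagger=\Gamma$.

2) $g\cdot D_\theta(w)$ is $\lp$-valued. Its Levi quotient is $\Gamma\cdot D_\theta(w)$, and this has the form $\lambda\partial_\theta+B'+2w\Psi'-w^2B'^*$ with $\Psi'$ self-adjoint.

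3) At $N_\theta=0$ we have $\cN=0$ and $g=\Gamma=1$, and the derivatives of $g(0)$ and $\Psi'$ with respect to $N_\theta$ vanish. Let $\cT$ be the derivative of $\cN$ there, and put
$$\cK=\ad\Psi-\cT\circ(\partial_\theta+\ad B_\theta).$$
As $(B_\theta,\Psi)\to(B_0,A)$, the operator $\cK:L^2_{\sigma+1}(\lu)\to L^2_\sigma(\lu)$ converges in norm, for $|\sigma|\le3/2$, to a strictly positive elliptic Fourier multiplier of order one.
\end{lem}

\begin{proof}
Consider first the model $(B_0,A,0)$ with $N_t=0$. For a root $\alpha$ of $\lu$ and $n\in\mathbb Z$ put
$$R=\alpha(A)>0,\quad \nu=in+\alpha(B_0),\quad \kappa=\sqrt{R^2+|\nu|^2},\quad w_0=-\frac{\nu}{R+\kappa}.$$
The model operator acts on $e^{-in\theta}\g_{-\alpha}$ as multiplication by
$$p(w)=-\nu-2Rw+\bar\nu w^2=-(R+\kappa)(w-w_0)(1+\bar w_0w),$$
and on $e^{in\theta}\g_\alpha$ by $-p$. We have $(R+\kappa)(1-|w_0|)\ge R$, so partial fractions give $\|1/p\|\le2/R$ for all $n$. This has two consequences.

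(a) The model operator is an isomorphism $\cW^1\to\cW$ on $\lu$ and on $\lu^\circ$.

(b) Every $F\in\cW_+(\lu^\circ)$ is uniquely of the form $c-p\,\xi$, with $c$ independent of $w$ and $\xi\in\cW^1_+(\lu^\circ)$, and $c,\xi$ are bounded by $F$. Indeed on each mode $c=F(w_0)$.

We look for $N_t$ and $\xi_-\in w\cW^1_+(\lu^\circ)$ such that $e^{\xi_-}\cdot D_\theta(w)$ is $\lp$-valued. Its $\lu^\circ$-part is divisible by $w$, and the linearisation of the quotient at the model is
$$N_t^*-wN_\theta^*-p\,\xi_-/w.$$
By (b) the implicit function theorem gives a unique small solution $(\cN,\xi_-)$. The Levi quotient $D_+$ of $e^{\xi_-}\cdot D_\theta(w)$ is holomorphic in the disc. By (a) there is a small $\xi_+\in\cW^1(\lu)$ such that $\gamma=e^{\xi_+}e^{\xi_-}$ takes $D_\theta(w)$ to $D_+$. Again by (a), $(\xi_+,\xi_-)$ is the only small pair in $\cW^1(\lu\oplus\lu^\circ)$ that makes the operator $\h$-valued.

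Since $D_\theta(w)$ is real, $\gamma^\dagger$ also makes it $\h$-valued. Factorising $\gamma^\dagger$ in $HUU^\circ$ and using uniqueness, we see that $k'=\gamma^\dagger\gamma^{-1}$ is $H$-valued. It satisfies $k'^\dagger=k'^{-1}$. Now the map $\zeta\mapsto\zeta-\zeta^\dagger$ is an isomorphism from the elements of $\cW^1_+(\h)$ with $\zeta(0)$ self-adjoint to the $\dagger$-odd elements of $\cW^1(\h)$. So $k'=(k^\dagger)^{-1}k$ with $k=e^\zeta$, for a unique small $\zeta$ of this kind. Put
$$g=ke^{\xi_-},\qquad \Gamma=k\gamma.$$
Then 1) holds. The operator $\Gamma\cdot D_\theta(w)=k\cdot D_+$ is both real and holomorphic in the disc. It is therefore a quadratic polynomial, which gives 2).

At $N_\theta=0$ the solution is $\xi_\pm=0$, $N_t=0$. The derivative of $\gamma$ with respect to $N_\theta$ has no $\h$-part, so those of $k$ and $D_+$ vanish. At the model, (b) gives $\cT=\bar w_0$ on $e^{in\theta}\g_\alpha$, so that
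$$\cK=R+\frac{|\nu|^2}{R+\kappa}=\kappa.$$
At nearby $(B_\theta,\Psi)$ the linear equation defining $\cT$ is changed by a multiplication operator that is small in $\cW$. As (b) holds in every $\cW_\sigma$, the last assertion follows.
\end{proof}

By uniqueness the construction commutes with changes of unitary frame, as long as the data remain in these neighbourhoods.

\begin{defn}\label{def: halo}
A metric satisfies the \emph{halo condition} if at each halo the data $(B_\theta,\Psi,N_\theta)$ lie in such a neighbourhood, in some unitary frame of $E_P$, and:

(i) $N_t=\cN(B_\theta,\Psi,N_\theta)$;

(ii) the gauge transformation $e^{LA}g(0)$ takes the induced frame of $E_H$ to a unitary frame for the right side;

(iii) in that frame the right side has $\Phi_t=\Psi'-A$.
\end{defn}

\section{The twistor family of two-forms}\label{sn: twistor}

Call a family of harmonic metrics $h(m)$, $m\in\cU$, \emph{good} if it has the following properties. It satisfies the halo condition. It is compatible with isomorphisms of halo local systems, up to the action of $Z$. Locally in $m$, in suitable unitary frames, the connection depends smoothly on $m$, in $L^2_2$ on compact sets and with $e^{\delta t}(D-D_\infty)\in L^2_2$ on the ends, for some $\delta>0$.

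For one-forms $\eta_j=a_j+\phi_j$, split into skew-adjoint and self-adjoint parts, put
$$\omega_0(\eta_1,\eta_2)=i\int(a_1\wedge*\phi_2)-(a_2\wedge*\phi_1),\qquad\text{so that}\qquad\omega_0(\eta,i\eta)=\|\eta\|^2_{L^2}.$$
Given two tangent vectors to $\cU$, let $\eta_j$ and $\alpha_j(w)$ be the corresponding derivatives of $D$ and $D(w)$ in unitary frames, and let $\xi_j=g^{-1}\delta_jg$. Define
\begin{equation}\label{eq: bdry}
\beta_g(w)=\sum_{\text{halos}}\oint(\xi_2,\alpha_1)-(\xi_1,\alpha_2)+(\xi_1,D(w)\xi_2),
\qquad \omega=\omega_0+\tfrac i2\,\beta_g'(0).
\end{equation}

\begin{prop}\label{prop: twistor}
For a good family, $\omega$ is a well defined closed real two-form on $\cU$. If $\omega(v,Jv)>0$ for all $v\ne0$, then $\omega$ and the real and imaginary parts of $\Omega$ are the K\"ahler forms of a hyperk\"ahler metric.
\end{prop}

\begin{proof}
For $|w|<1$ extend $g$ into the left necks by a cutoff function. Let $\tilde\alpha_j$ be the derivatives of $\tilde D=g\cdot D(w)$ and put
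$$\Omega(w)=\lambda^{-1}\int(\tilde\alpha_1\wedge\tilde\alpha_2).$$
This is the pull-back of a constant two-form, so it is closed.

\emph{The rank.} The flat connection $\tilde D/\lambda$ is a halo local system, except that the Levi quotient on the left differs from the connection on the right by the central constant $2wA\,d\theta/\lambda$. On an end it converges at rate $e^{-\delta t}$ to a constant connection in the Cartan subalgebra. The $dt$ component of the limit is $O(w)$, and for small $w$ its monodromy lies in a semisimple class $\cC(w)$ of the same dimension as $\cC(0)$. Transport along the end grows at most like $e^{C|w|t}$. So for small $w$ the actual monodromy is a limit of elements of $\cC(w)$, and hence lies in $\cC(w)$.

Let $T_w$ be the space of first order deformations of this twisted halo local system, modulo trivial ones. In terms of holonomies it is the middle cohomology of a three term complex of finite dimensional spaces, depending continuously on $w$. Hence $\dim T_w\le\dim T_0=\dim_\IC M^s$ for small $w$. If a complexified tangent vector to $\cU$ maps to zero in $T_w$, then $\tilde\alpha_1=\tilde D\xi$, where $\xi$ is matched and is $O(e^{C|w|t})$ on the ends. By Stokes' theorem the vector then lies in the kernel of $\Omega(w)$. Thus
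\begin{equation}\label{eq: rank}
\operatorname{rank}\Omega(w)\le\dim_\IC M^s\qquad\text{for small }w.
\end{equation}
The same use of Stokes' theorem shows that $\Omega(w)$ does not depend on the frames and, with Lemma \ref{lem: unfold}, that $\Omega(0)=\Omega$.

\emph{The dependence on $w$.} We have $\tilde\alpha_j=g(\alpha_j-D(w)\xi_j)g^{-1}$, so Stokes' theorem gives
$$\Omega(w)=\lambda^{-1}\int(\alpha_1\wedge\alpha_2)+\beta_g(w).$$
Since $(1-w^2)^2+4w^2=\lambda^2$, the first term equals
$$\lambda\int\bigl((a_1\wedge a_2)+(\phi_1\wedge\phi_2)\bigr)+(1-w^2)\int\bigl((a_1\wedge\phi_2)+(\phi_1\wedge a_2)\bigr)-2iw\,\omega_0.$$
Here the first integral is real and the second is imaginary. The term $\beta_g$ is holomorphic in the disc and continuous on its closure. Substituting into \eqref{eq: bdry} and integrating by parts gives the cocycle identity
$$\beta_{ug}\bigl[D(w)\bigr]=\beta_g\bigl[D(w)\bigr]+\beta_u\bigl[g\cdot D(w)\bigr].$$
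If $u$ is $U$-valued the last term vanishes, as $\lu$ is orthogonal to $\lp$. So $\beta_g=\beta_\Gamma$ on $|w|=1$. Because $\Gamma$ and $D(w)$ are real, $\beta_\Gamma(w)=w^2\overline{\beta_\Gamma(-w)}$. Comparing Fourier coefficients, $\beta_g=\beta_0+\beta_1w+\bar\beta_0w^2$ with $\beta_1$ imaginary. Therefore $\omega$ is real and closed, and
\begin{equation}\label{eq: quad}
\Omega(w)=\Omega-2iw\,\omega+w^2\bar\Omega.
\end{equation}

\emph{Linear algebra.} To first order in $w$, \eqref{eq: rank} says that $\omega$ has no $(0,2)$ part, so it has type $(1,1)$. If it is positive, choose linear coordinates on a tangent space with $\omega=\frac i2\sum dz_j\wedge d\bar z_j$ and $\Omega=\sum c_j\,dz_{2j-1}\wedge dz_{2j}$, where $c_j>0$. By \eqref{eq: rank} the form \eqref{eq: quad} has square zero on each block $\IC^2$, which forces $c_j=1$. So the three forms define an almost hyperk\"ahler structure. As they are closed, it is hyperk\"ahler by \cite{Hit} Lemma 6.8.
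\end{proof}

\begin{thm}\label{thm: exist}
If $\cU\subset M^s$ is relatively compact then, for all sufficiently large $L$, there is a good family on $\cU$ with $\omega(v,Jv)>0$ for all $v\neq0$. It may be chosen so that $\IT$ preserves $\omega$.
\end{thm}

The proof is in the appendix.

\section{Why the domains are bounded}

Take $G=\GL_2(\IC)$, $r=1$ and $H=\IC^*\times\IC^*$. Glue the two factors of $H$ to each other, and glue $G$ to the class with determinant $1$ and trace $\tau\ne\pm2$. This is the case $n=2$ of the last example in \cite{B09} \S5. All points are stable, and $M$ is the set of matrices in the class with nonzero top left entry $a$:
$$M=\{(x,y,a): xy=a(\tau-a)-1,\ a\ne0\}.$$
The torus $\IT$ acts through the circle $(x,y)\mapsto(e^{i\varphi}x,e^{-i\varphi}y)$, and $\Omega$ is a constant multiple of $d\log x\wedge d\log a$.

\begin{prop}\label{prop: sharp}
There is no $\IT$-invariant hyperk\"ahler metric on the whole of $M$ with complex structure $J$ and complex symplectic form $\Omega$.
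\end{prop}

\begin{proof}
Suppose there is one, and pass to the simply connected cover on which $z=\log a$ is defined. After scaling, the hyperk\"ahler moment map is $(z,\mu)$ with $\mu$ real. We use the Gibbons--Hawking description. On a smooth fibre of $z$, the function $\mu$ increases with $s=\log|x|$ through an open interval $I(z)$. The function $V=\partial s/\partial\mu$ is positive and harmonic on the image of the smooth fibres in $\IC\times\IR$, and it has Newtonian poles at the images of the fixed points. Since $s$ takes all real values, $\int V\,d\mu$ diverges at both ends of $I(z)$.

Over a disc of regular values of $z$ there is an invariant K\"ahler potential $F(z,s)$ with $\mu=\partial_sF$. If $\mu_0\in I(z_0)$, then $\inf_s(F-\mu_0s)$ is finite at $z_0$, and is subharmonic in $z$ by Kiselman's minimum principle \cite{Kis}. So it is finite off a polar set, and there $\mu_0\in\overline{I(z)}$. Letting $\mu_0$ run over the rationals, we find one interval $I$ that contains every $I(z)$ and equals $I(z)$ off a polar set. Closed polar sets are removable, so $V$ extends to a positive superharmonic function on $\IC\times I$.

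Take a bump function $\chi(z)\ge0$ with $\Delta\chi\ge-c\chi$. Then $\bar V(\mu)=\int_\IC\chi V$ satisfies $\bar V''\le c\bar V$, so it is bounded near any finite end of $I$. This contradicts the divergence above, unless $I=\IR$. In that case $V$ dominates the Newtonian potential of its poles, by the Riesz decomposition. But the deck translates of one pole form an arithmetic progression of equal charges, whose potential is infinite everywhere.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm: exist}}

Throughout, $m$ ranges over a compact $\IT$-invariant neighbourhood of $\bar\cU$ in $M^s$, and $c,C$ are positive constants independent of $m$ and $L$. A quantity is \emph{moderate} if it is at most $Ce^{C\sqrt L}$, and \emph{negligible} if it is at most $Ce^{-cL}$. By interpolation, a section that is negligible in $L^2$ and has moderate derivatives of all orders has negligible derivatives of all orders.

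We use the following standard facts about harmonic maps into symmetric spaces of nonpositive curvature (see \cite{KS,SY}). Local minimisers of energy are smooth, and a local energy bound gives interior bounds for $\Phi$ and all its derivatives. The Dirichlet problem is solvable. If $y'$ is the harmonic map with the boundary values of $y$, then $\int|d\dist(y,y')|^2$ is at most a constant times the difference of their energies.

\subsection{Reference data}
A reduction of $E_P$ to $H$ is the same thing as a section of $\ad E_P$ lifting the section $A$ of $\ad E_H$. These lifts form an affine space. By averaging and a partition of unity, choose one, $A_0$, along each left circle, so that it depends smoothly on $m$ and is preserved by isomorphisms and by $\IT$. Extend it along the neck by parallel transport.

Cover the compact set by finitely many orbifold charts. On each, represent the local systems by a smooth family $D_m$ on fixed bundles, with fixed $E_P$, $A_0$ and gluing isomorphisms. We may assume that $D_m$ is pulled back from the circle on the necks, and equals $D_\infty$ on the ends. Write $\dot D(v)$ for its derivative along $v\in T_mM^s$. Fix a metric $h_0$ which is independent of $t$ on the necks, agrees across the halos, and is the standard one on the ends.

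On a left neck a metric $h$ is equivalent to a pair: the orthogonal reduction $A_h$, and the induced metric $\bar h$ on $E_H$. Put
$$f=A_h-A_0\in\lu,\qquad y=\bar h\,e^{tA}.$$
Then the Higgs field $\Phi(y)$ of $y$ is the $\h$-part of $\Phi-A\,dt$, and $DA_h=[N,A]$. On the right neck let $y$ be the product of the given metrics. Let $y_0$ be the metric on $E_H$ induced by $h_0$.

Suppose that on part of a left neck $N$ is bounded and
\begin{equation}\label{eq: holder}
\dist\bigl(y(t_1,\theta),y(t_2,\theta)\bigr)\le C+C\sqrt{|t_2-t_1|}.
\end{equation}
Then parallel transport from $t_1$ to $t_2>t_1$ satisfies:
\begin{equation}\label{eq: transport}
\text{its norm on $\lu$ is at most $Ce^{-c(t_2-t_1)}$, and its norm on $\lp$ is moderate.}
\end{equation}
Indeed, filter $\lp$ by the eigenvalues $R\ge0$ of $\ad A$. On a graded piece the norm is at most $C\exp(-R(t_2-t_1)+C\sqrt{t_2-t_1})$, and $N$ is bounded and strictly triangular. By duality, backward transport on $\g/\lu$ is moderate.

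\subsection{Approximate solutions}
An \emph{approximate solution} is a metric, smooth up to the halos, with the following properties.

(A1) $\Phi$ and its covariant derivatives are bounded. The tension $\nabla^*\Phi$ is negligible with all its derivatives, and is zero on the ends.

(A2) After acting by $Z$, the distance from $h$ to $h_0$ on the cores and from $y$ to $y_0$ on the necks is $O(\sqrt L)$. Also $f$ is moderate and \eqref{eq: holder} holds.

(A3) For $|t-L|\le2$ we have $f=0$, the metric $y$ is smooth across the halo, and $\Phi_t(y)\to0$ uniformly as $L\to\infty$.

(A4) In a unitary frame on each end, $D-D_\infty$ and its derivatives are $O(e^{-ct})$.

\begin{lem}\label{lem: approx}
Approximate solutions exist.
\end{lem}

\begin{proof}
\emph{Step 1: a minimiser.} For a flat bundle on a circle let $\ell$ be the infimum of $\oint|\Phi_\theta|^2$ over all metrics. To compute it, choose a flat Borel reduction. In adapted unitary frames the connection is triangular, and the mean of the self-adjoint part of its diagonal does not depend on the metric. This gives a lower bound. Starting from the reference metric, first make that part constant by a bounded diagonal change. Then apply the gauge transformation $(1+t)^{-\rho}$, where $\rho$ takes values at least $1$ on the positive roots. The resulting path of metrics approaches the lower bound, moves a distance $O(1+\log(1+t))$, and satisfies
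\begin{equation}\label{eq: path}
\int_0^\infty\Bigl(\oint|\Phi|^2-\ell\Bigr)dt\le C.
\end{equation}

Consider metrics locally of class $L^2_1$ such that, at each halo, $f=0$ and the two traces of $y$ agree. Writing $\bar h=y_0e^s$, put $b=(A,s)$. Up to a positive factor and a constant, this is the Busemann function of the point at infinity defined by $E_P$ and $A$, and $\partial_tb=-(A,\Phi_t)$. Define
\begin{align*}
\cE(h)={}&\int_{\text{cores}}|\Phi|^2+\sum_{\text{ends}}\int_0^\infty\Bigl(\oint|\Phi|^2-\ell\Bigr)dt\\
&+\sum_{\text{halos}}\left(\int_0^{2L}\Bigl(\oint|\Phi(y)|^2-\ell\Bigr)dt+\frac12\int_0^L\!\!\oint|N|^2dt+2\oint_{t=0}b\right).
\end{align*}
On a left neck $|\Phi|^2=|\Phi(y)|^2+\frac12|N|^2-2\partial_tb-|A|^2$. So $\cE$ differs from the usual renormalised energy only by a constant and a term supported at $t=L$.

To get a test metric, take $f=0$, take $h$ bounded on the cores and $h=h_0$ on the ends, and let $y$ go out and back along the path \eqref{eq: path}. For this metric $N$ decays exponentially in $t$. Hence $\inf\cE\le C$.

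All terms of $\cE$ are nonnegative except those involving $b$. Let $e$ be the energy on the cores. By the Poincar\'e inequality there is, for each core, a point $h_s$ of the symmetric space such that $\dist(h,h_s)$ has $L^2_1$ norm $O(\sqrt e)$ on a fixed large compact piece of the universal cover. We may replace $h$ by $h_s$ in the terms $\oint b$, at a cost of $O(1+\sqrt e)$. By the choice of weights, the terms coming from one fission space then form $r$ pairs. Each pair is the sum of the Busemann functions of the two ends of a geodesic, because the flags are opposite. Such a sum is convex, and is minimal exactly on the set of metrics for which the two flags are orthogonal. It is invariant under the common Levi subgroup, which is transitive on this set. So it is at least $c\,d-C$, where $d$ is the distance to that set.

It follows that if $\cE\le C$, then each nonnegative term of $\cE$ is bounded, and so is each distance $d$. In particular $y$ moves a mean distance $O(\sqrt L)$ along each neck. In frames that are unitary for the $h_s$, the holonomies and the relative positions $v_i$ of the flags are therefore bounded, and the gluing isomorphisms are moderate. In other words, the element of $\Delta$ that changes the reference frames into these frames takes our point $x\in\mu^{-1}(1)$ to a point with moderate coordinates.

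Now we use stability. Embed $\mu^{-1}(1)$ as a closed subvariety of a representation of $\Delta$. By the Hilbert--Mumford criterion, for each self-adjoint unit vector $X\perp\lz$ the point $x$ has a nonzero component of positive $X$-weight. By compactness $|e^{\tau X}x|\ge ce^{c\tau}$ for $\tau\geq0$. So, by the Cartan decomposition, after acting by $Z$ the $h_s$ are within $O(\sqrt L)$ of $h_0$.

A minimising sequence is thus bounded locally in $L^2_1$ modulo $Z$, and lower semicontinuity gives a minimiser $h$. It is harmonic away from the halos and has bounded energy on each unit annulus. So $\Phi$ and its derivatives are bounded, and (A2) holds, outside the regions $|t-L|<1$. (For $f$ this uses \eqref{eq: f} below.)

\emph{Step 2: the ends.} For a harmonic metric on a cylinder, $(\nabla_t^2+\nabla_\theta^2)\Phi_t=[\Phi_\theta,[\Phi_\theta,\Phi_t]]$. So $F=\oint|\Phi_t|^2$ satisfies
\begin{equation}\label{eq: bochner}
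F''\ge2\oint|D_\theta\Phi_t|^2.
\end{equation}
If $\xi$ is a flat section on an end, vary $h$ by a gauge transformation equal to $e^{\epsilon\xi}$ for large $t$. Minimality gives $\re\oint(\Phi_t,\xi)=0$, so $\Phi_t$ is orthogonal to $\ker D_\theta$. The monodromy, in unitary frames, stays in a compact subset of its class, so $D_\theta$ has a uniform spectral gap. Thus $F''\ge cF$, and $\Phi_t$ and its derivatives decay exponentially. In a frame parallel for $\nabla_t$ the connection converges exponentially, to a limit with $\nabla_\theta\Phi_\theta=0$. The limit has monodromy in the given class, so it is unitarily equivalent to $D_\infty$. This gives (A4).

\emph{Step 3: the left necks.} Since $D_tf=[N_t,A]$, \eqref{eq: transport} gives, for $t\le L-1$,
\begin{equation}\label{eq: f}
|f(t)|\le Ce^{-ct}|f(0)|+C\int_0^te^{-c(t-t')}|N(t')|\,dt'.
\end{equation}
Here $f(0)$ is moderate, so $f$ is bounded for $t\ge L/4$. Let $N_0$ be the value of $N$ for the metric with the same $y$ but with $f=0$. Then $|N_0|\le C\exp(-ct+C\dist(y,y_0))$. On each unit annulus $\dist(y,y_0)$ has bounded energy and mean $O(\sqrt L)$. By the Moser--Trudinger inequality, $\int_{t\ge L/4}|N_0|^2$ is negligible.

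Let $q_j$ be the integral of $|N|^2$ over $j\le t\le\min(j+1,L)$. With $\varrho=e^{-c}$ put
$$Q_j=\sum_{i>j}q_i,\qquad S_j=\sum_{i\le j}\varrho^{j-i}q_i.$$
For $L/4\le j\le L-2$, compare $h$ with the metric obtained by keeping $y$ and cutting $f$ off to zero across $[j,j+1]$. On that interval the new $N$ is $O(|N|+|f|+|N_0|)$, and beyond it the new $N$ is $N_0$. Minimality and \eqref{eq: f} give $Q_j\le CS_j+\epsilon$ with $\epsilon$ negligible. On the other hand
$$(Q_j+S_j)-(Q_{j+1}+S_{j+1})=(1-\varrho)S_j.$$
So $Q_{j+1}+S_{j+1}\le(1-c)(Q_j+S_j)+\epsilon$. Hence $N$ is negligible in $L^2$ for $t\ge L/3$, and so is $f$ for $L/2-1\le t\le L-1$.

\emph{Step 4: smoothing at the halos.} Let $y'$ be the harmonic metric on $E_H$ over $[L/2,3L/2]$ with the boundary values of $y$. Its energy is at most that of $y$, so the estimate for $N_0$ also holds with $y'$. Compare $h$ with the metric in which $f$ is cut off before $t=L/2$ and $y$ is replaced by $y'$. This shows that the energies of $y$ and $y'$ differ negligibly. So $\dist(y,y')$ is negligible in $L^2$, and hence with all derivatives near $t=2L/3$ and $t=4L/3$. Pass from $y$ to $y'$ and back using cutoffs at these two places, and cut off $f$ at the first. The result satisfies (A1), (A2) and (A4). Finally $\oint|\Phi_t(y')|^2$ is convex by \eqref{eq: bochner} and has bounded integral. So it is $O(1/L)$ near $t=L$, which gives (A3).
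\end{proof}

For an approximate solution $N$ is negligible near the halos, and there $\nabla_\theta\Phi_\theta\to0$ with all derivatives as $L\to\infty$. A parallel self-adjoint section commutes with the unitary holonomy, so the two can be diagonalised together. By compactness there is therefore a unitary frame in which $(B_\theta,\Psi,N_\theta)$ is within $o(1)$ of a model $(B_0,A,0)$, with $B_0\in\lt$ bounded. Thus Lemma \ref{lem: halo} applies.

\subsection{A Poincar\'e inequality}
For a section $\xi$ of $\ad E$, let $j(\xi)$ be its jump at the halos. This is the left value modulo $\lu$ minus the right value, and it lies in $\g/\lu\supset\h$. It vanishes exactly when $\xi$ is matched.

\begin{lem}\label{lem: poincare}
For an approximate solution, any $v\in T_mM^s$ and any $\xi$,
$$|v|+\min_{z\in\lz}\|\xi-z\|_{L^2(\mathrm{cores})}\le Ce^{C\sqrt L}\bigl(\|\dot D(v)-D\xi\|_{L^2}+\|j(\xi)\|_{L^2}\bigr).$$
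\end{lem}

\begin{proof}
First omit the necks and ends, and use the metric $h_0$. If the right side vanishes then $v=0$ and $\xi\in\lz$, by Lemma \ref{lem: unfold} and stability. Rellich's lemma then gives the inequality with a constant independent of $m$.

In general $\dot D(v)$ has no $dt$ component on the necks, so the right side controls $D_t\xi$ there. Backward transport on $\g/\lu$ along the left neck is moderate, and so is transport along the right neck. Hence the right side controls the jump between $t=0$ and $t=2L$, up to a moderate factor. On the cores the norms defined by $h$ and $h_0$ differ by a moderate factor.
\end{proof}

For self-adjoint $s$ we have $|Ds|^2=|\nabla s|^2+|[\Phi,s]|^2\ge|d|s||^2$. So for such sections the bound extends from the cores to the necks, and to the ends with the weight $e^{-\delta t}$.

Fix a small $\delta>0$. Let $\cX$ be the space of self-adjoint sections that are of class $L^2_3$ up to the halos, and on each end have the form $s_\infty+s'$ with $D_\infty s_\infty=0$ and $e^{\delta t}s'\in L^2_3$.

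\begin{lem}\label{lem: unique}
If $h$ and $he^s$ are approximate solutions for the same $m$, then $s$ is negligible in $\cX$ modulo $\lz$.
\end{lem}

\begin{proof}
By (A2) and (A4) we may assume $|s|\le C\sqrt L$. Along the path $he^{\tau s}$ one has the pointwise identity $\frac{d}{d\tau}\langle\Phi,\nabla s\rangle=-|Ds|^2$. Integrate over $0\le\tau\le1$ and over the surfaces, and integrate by parts at $\tau=0,1$. By (A3) the halo terms are $\oint(A,s)$ at both values of $\tau$, so they cancel. The other terms are negligible by (A1). The norms along the path differ by moderate factors, so $\|Ds\|_{L^2}$ is negligible. Now apply Lemma \ref{lem: poincare} and interpolate. On the ends use that $s$ converges exponentially, with moderate constants, at a rate greater than $\delta$.
\end{proof}

\subsection{Exact solutions}
Let $h$ be an approximate solution. We seek $s\in\cX$ such that $he^s$ is harmonic and satisfies the halo condition. Send $s$ to the tension of $he^s$, which lies in $e^{-\delta t}L^2_1$, together with the errors in (i), (ii) and (iii) of Definition \ref{def: halo}. These lie in $L^2_{3/2}$, $L^2_{5/2}$ and $L^2_{3/2}$; in (iii) we take the self-adjoint part. This map is smooth, with moderate derivatives near $0$, and its value at $0$ is negligible.

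For self-adjoint $z\in\lz$ we have $(z,A)=0$. Also $\oint(z,\Psi')=\oint(z,\Psi)$, because $z$ is central and $\Gamma$ is close to $1$. By Stokes' theorem the map therefore takes values in the closed subspace where
\begin{equation}\label{eq: flux}
\int(z,\text{tension})=\sum_{\text{halos}}\oint(z,\text{error in (iii)})\qquad\text{for all such }z.
\end{equation}

Write $s=s^0+s^++(s^+)^*$ on the left of a halo, with $s^0\in\h$ and $s^+\in\lu$. The $P$-valued change of unitary frame is $s^0+2s^+$ to first order, so up to negligible terms $N$ varies by $-2Ds^+$. By part 3) of Lemma \ref{lem: halo}, the derivative of our map at $0$ is, up to constant factors and a negligible operator,
\begin{equation}\label{eq: lin}
s\mapsto\bigl(D^*Ds,\quad\nabla_ts^++\cK s^+,\quad s^0-s_{\mathrm{right}},\quad\nabla_ts^0-\nabla_ts_{\mathrm{right}}\bigr),
\end{equation}
where $D^*D=\nabla^*\nabla+\sum_i(\ad\Phi_i)^2$ on self-adjoint sections. For $s^0$ this is the usual transmission problem. For $s^+$ it is a small perturbation of the elliptic boundary condition $\partial_t+\kappa$.

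After subtracting an extension of the jump of $s^0$, the problem has the quadratic form
$$\|Ds\|^2+2\re\oint\langle\cK s^+,s^+\rangle\ \ge\ \|Ds\|^2+c\,\|s^+\|^2_{L^2_{1/2}(\text{halos})}.$$
By Lemma \ref{lem: poincare} this form is coercive modulo $\lz$, with a moderate constant. For data satisfying \eqref{eq: flux}, the Lax--Milgram theorem gives a solution, unique modulo $\lz$. Local elliptic estimates, whose constants are uniform, bound it in $L^2_3$. On an end, the theory of asymptotically translation invariant operators \cite{LM} gives an expansion $s_\infty+ts_1+s'$, where $s_\infty,s_1$ are flat for $D_\infty$ and $e^{\delta t}s'\in L^2_3$. We have $s_1=0$ since $Ds\in L^2$.

Thus \eqref{eq: lin} is an isomorphism from $\cX$ modulo $\lz$ onto the subspace \eqref{eq: flux}, with moderate inverse. The inverse function theorem now gives an exact solution $h(m)=he^s$ with $s$ negligible. It is unique modulo $Z$ in a ball of radius $ce^{-C\sqrt L}$. By Lemma \ref{lem: unique} it does not depend on the approximate solution. So $h(m)$ is compatible with isomorphisms and changes of chart. It is also compatible with $\IT$, which alters the gluing isomorphisms only by central unitary constants; hence $\IT$ preserves $\omega$.

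It remains to see how $h(m)$ depends on $m$. Fix $m_0$ and an approximate solution $h$ for it. By (A2) and \eqref{eq: transport}, the derivatives of $D_m$ with respect to $m$ are moderate in the metric $h$. So for any fixed $\epsilon>0$, the same $h$ is an approximate solution throughout the ball $|m-m_0|\le e^{-\epsilon L}$. By the implicit function theorem and uniqueness, $h(m)$ is smooth on this ball, with moderate first and second derivatives. In particular the family is good.

Let $F(m)$ be any of the quantities $f$, $N$, $\log g$, $\Psi'-\Psi$ at a halo. Using Lemma \ref{lem: approx} at $m$ itself shows that $|F(m)|\le Ce^{-cL}$ on the ball, with $c$ independent of $\epsilon$. Taylor's formula gives
$$|dF(m_0)|\le Ce^{(\epsilon-c)L}+Ce^{-\epsilon L+C\sqrt L}.$$
Taking $\epsilon=c/2$, the first derivatives of these quantities are negligible too.

\subsection{Positivity}
Let $|v|=1$. By the last paragraph the term $\beta_g$ in \eqref{eq: bdry} is negligible. It remains to estimate $\omega_0(\eta_v,\eta_{Jv})$, where $\eta_v$ is the derivative of $D$ in unitary frames.

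Call a section \emph{nearly matched} if it is moderate, if it converges exponentially on each end to a flat section for $D_\infty$, and if at each halo it is $\h$-valued and continuous up to a negligible error. This class is closed under taking adjoints. We have
$$\eta_v=\dot D(v)-D\xi_v,$$
where $\xi_v$ is the derivative of the frames. It is nearly matched, because $f$ and $g(0)$ have negligible derivatives. Next, $\dot D(Jv)-i\dot D(v)$ is a trivial deformation. So it equals $D\xi'$ for a matched $\xi'$ that is bounded for $h_0$ and independent of $t$ on the necks and ends. By \eqref{eq: transport}, $\xi'$ is nearly matched as well. Hence
$$\eta_{Jv}=i\eta_v+D(\zeta_1+i\zeta_2)$$
with $\zeta_1,\zeta_2$ skew-adjoint and nearly matched. Put $\eta=\eta_v+D\zeta_2$, so that $\eta_{Jv}-D\zeta_1=i\eta$.

If $\zeta$ is skew-adjoint and $\eta'=a+\phi$ satisfies the linearised harmonic equation, then Stokes' theorem gives
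$$\omega_0(D\zeta,\eta')=i\sum_{\text{halos}}\oint(\zeta,\phi_t)_{\text{left}}-(\zeta,\phi_t)_{\text{right}}.$$
Suppose $\zeta$ is nearly matched. This expression is negligible for $\eta'=\eta_v$ and $\eta'=\eta_{Jv}$, by (iii) and the bound on the derivative of $\Psi'-\Psi$. It is also negligible for $\eta'=D\zeta_j$, since then $\phi_t=[\Phi_t,\zeta_j]$, and up to a negligible error $\Phi_t$ jumps by the element $A$, which is central in $\h$. Therefore
$$\omega(v,Jv)=\omega_0(\eta,i\eta)+O(e^{-cL})=\|\eta\|^2_{L^2}+O(e^{-cL}).$$
Finally $\eta=\dot D(v)-D(\xi_v-\zeta_2)$, and $\xi_v-\zeta_2$ has negligible jump. As $h(m)$ is negligibly close to an approximate solution, Lemma \ref{lem: poincare} gives $\|\eta\|_{L^2}\ge ce^{-C\sqrt L}$. So $\omega(v,Jv)>0$ for large $L$, and Theorem \ref{thm: exist} is proved. \hfill$\square$

\end{document}
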